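# A short proof of the reduction theorem for the Schlesinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Dubrovin and Mazzocco says that a solution of the Schlesinger equations with reducible monodromy is obtained from solutions of smaller rank by solving linear Pfaffian systems. We give a short proof based on polynomial division and Cramer's rule. It needs no hypothesis on the residue at infinity, treats any invariant flag, and uses a single Picard–Vessiot extension.

## 1. Introduction

Write $\partial_i=\partial/\partial u_i$. The Schlesinger equations $S_{(n,m)}$ for $m\times m$ matrices $A_1(u),\dots,A_n(u)$ are

$$
\partial_jA_i=\frac{[A_i,A_j]}{u_i-u_j}\quad(j\ne i),\qquad
\partial_iA_i=-\sum_{j\ne i}\frac{[A_i,A_j]}{u_i-u_j}. \tag{1}
$$

They are the integrability conditions of

$$
d\Phi=\Omega\Phi,\qquad \Omega=\sum_iA_i\,d\log(z-u_i). \tag{2}
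$$

Fix a point $a=(a_1,\dots,a_n)$ with distinct coordinates near which the solution $A$ is holomorphic. The *monodromy* of $A$ is that of the Fuchsian system

$$
Y'(z)=\sum_i\frac{A_i(a)}{z-a_i}\,Y(z). \tag{3}
$$

Our differential fields consist of meromorphic functions on a polydisc, which may be replaced by a smaller one. Let $K(A)$ be the field generated over $\mathbb C(u)$ by the entries of the $A_i$. By (1) it is closed under the $\partial_i$. As in [DM], a *Picard–Vessiot extension* of a differential field $K\supset\mathbb C(u)$ is the field generated over $K$ by the solutions of a system

$$
\partial_iy=C_iy,\qquad \partial_jC_i-\partial_iC_j+[C_i,C_j]=0,
$$

where the $C_i$ are matrices over $K$.

**Theorem 1.** *Let $A$ be any solution of $S_{(n,m)}$ whose monodromy preserves a flag with successive quotients of dimensions $m_1,\dots,m_s$. Then there are solutions $A^{(\alpha)}$ of $S_{(n,m_\alpha)}$ such that $K(A)$ is contained in a single Picard–Vessiot extension of the composite $K=K(A^{(1)})\cdots K(A^{(s)})$.*

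The main theorem of Dubrovin and Mazzocco [DM, Theorem 1.1] is the case $s=2$. They assume that $A_\infty=-\sum A_i$ has distinct eigenvalues, and they allow a tower of extensions. Their Corollary 1.2, on triangular monodromy, is the case where every $m_\alpha=1$. Then the $A^{(\alpha)}$ are constant and $K=\mathbb C(u)$.

### Previous work

Malek [M1, M2] showed that a Fuchsian system with reducible monodromy is meromorphically equivalent to a reducible Fuchsian system, and he treated Schlesinger families. Gontsov and Leksin [GL] triangularize such families by a constant matrix under extra hypotheses, such as inequalities on the exponents.

The only earlier proof of the theorem that I know is the one in [DM]. It uses Levelt's normal form, refined monodromy data, and a lemma of [AB] on sums of exponents. It shifts the exponents at infinity one step at a time with explicit gauge matrices. These are checked entry by entry, with separate arguments for resonances, and a second family of gauge matrices reverses the process.

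The aim of that process is a block triangular *Fuchsian* system with prescribed block sizes. In the resonant case such a system need not exist: Section 5 gives a $3\times3$ counterexample to [DM, Lemma 1.3]. Vyugin [V] found related obstructions.

### What is new

We do not try to keep the system Fuchsian. We allow a polynomial term above the diagonal blocks, which is harmless because it evolves linearly. We reduce the single system (3) to this form. One finite linear system then extends the gauge transformation to nearby $u$, and the same construction inverts it. Exponents and resonances play no role.

Besides simplifying the proof, this covers the resonant cases missed by [DM, Lemma 1.3], removes the hypothesis on $A_\infty$, and replaces the tower by one extension.

Sections 2–4 contain the whole proof. From analysis we use only existence and uniqueness for ordinary and integrable Pfaffian systems, and the moderate growth of solutions at a Fuchsian singularity. We use no vector bundles and no solvability theorem for the Riemann–Hilbert problem.

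Several ingredients have classical sources, although all are proved here:

- Lemma 2 is a version of Popov's normal form [P], close to Bolibruch's permutation lemma.
- The shearing and gap argument in Lemma 3 adapts proofs of the Bolibruch–Kostov theorem; see [AB] and Gabber's approach in [EV].
- Jimbo and Miwa [JM] compute Schlesinger transformations from finite linear systems, as in Lemma 5.
- Propagating triangularity from one value of $u$ appears in [GL].

## 2. Reducing one linear system

A matrix is *unimodular* if it and its inverse are polynomial in $z$. For a Laurent series $F$ at infinity, let $[F]_+$ be its polynomial part and put $[F]_-=F-[F]_+$. All $O(\cdot)$ estimates refer to $z\to\infty$.

**Lemma 2.** *Let $X$ be an $r\times r$ matrix meromorphic at $\infty$, with $\det X\not\equiv0$. There are a unimodular $g$ and an integer matrix $D=\operatorname{diag}(d_1,\dots,d_r)$ such that*

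$$
gX=z^DU=Vz^D,
$$

*where $U$ and $V$ are holomorphic and invertible at $\infty$.*

*Proof.* Let $M$ be the $\mathbb C[z]$-module spanned by the rows of $X$. Order the monomial row vectors $z^pe_j$ lexicographically by $(p,j)$.

If $0\ne v\in M$, then $vX^{-1}$ is a nonzero polynomial vector. So the degrees of the leading monomials of $M$ are bounded below. For large $p$, the vector $[z^pe_jX^{-1}]_+X\in M$ has leading monomial $z^pe_j$. Hence there is a least $d_j$ such that some $v_j\in M$ has leading term $z^{d_j}e_j$.

Call $z^pe_j$ *removable* if $p\ge d_j$. Such a term can be removed from a vector by subtracting a multiple of $z^{p-d_j}v_j$, and only smaller terms are otherwise affected. Only finitely many removable monomials lie below a given monomial, so removing them from the top down terminates.

We may therefore assume that the only removable term of $v_j$ is its leading term. The same process takes every element of $M$ to zero, since the leading term of a nonzero element is removable. Thus the $v_j$ generate $M$, and they are the rows of $gX$ for a unimodular $g$. At infinity, $z^{-D}gX$ is unitriangular and $gXz^{-D}$ is the identity. ∎

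Call $Y$ *admissible* if it is a fundamental matrix of a system

$$
Y'=\Big(\sum_i\frac{B_i}{z-a_i}+P(z)\Big)Y,\qquad P\text{ polynomial}, \tag{4}
$$

and its entries have moderate (at most power) growth in sectors at $a_1,\dots,a_n,\infty$. A fundamental matrix of (3) is admissible. Admissibility is preserved by $Y\mapsto gYC$, with $g$ unimodular and $C$ constant and invertible. It also passes to the diagonal blocks of a block triangular $Y$.

We will use the following consequence of moderate growth. Let $t$ be a local coordinate. If a matrix of moderate growth is multiplied on the right by $e^{2\pi\sqrt{-1}L}$ on going around $t=0$, then it equals $St^L$ with $S$ meromorphic.

Call the system (4) *reduced* if, for some partition of the indices into consecutive blocks, the $B_i$ and $P$ are block upper triangular and the diagonal blocks of $P$ vanish. A single block is allowed.

**Lemma 3.** *If $Y$ is admissible, then $gY$ satisfies a reduced system for some unimodular $g$.*

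*Proof.* Put $\theta(F)=zF'F^{-1}$, so that $\theta(F_1F_2)=\theta(F_1)+F_1\theta(F_2)F_1^{-1}$. Let $r$ be the size of $Y$, and set

$$
\nu=rn,\qquad E=\operatorname{diag}(\nu,2\nu,\dots,r\nu).
$$

Replacing $Y$ by $YC$ does not change the system. So we may write $Y=Sz^L$ near infinity, with $S$ meromorphic and $L$ upper triangular. Then $Y=XZ$, where $X=Sz^{-E}$ and $Z=z^Ez^L$. We have

$$
\theta(Z)=E+z^ELz^{-E}=\Lambda+\varepsilon,
$$

with $\Lambda$ constant and diagonal and $\varepsilon=O(z^{-\nu})$.

Apply Lemma 2 to $X$ and put $\Theta=\theta(gY)$. The two expressions for $gX$ give

$$
\begin{aligned}
\Theta&=z^D\big(D+\theta(UZ)\big)z^{-D},\\
\Theta&=\theta(V)+V(D+\Lambda)V^{-1}+z^DU\varepsilon U^{-1}z^{-D}.
\end{aligned}
$$

Consequently

$$
\Theta_{jk}=O(z^{d_j-d_k}),\qquad \Theta_{jk}=O(1)+O(z^{d_j-d_k-\nu}). \tag{5}
$$

Permute the rows of $g$ so that $d_1\ge\dots\ge d_r$. Start a new block after $j$ whenever $d_j-d_{j+1}\ge n$.

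Below the diagonal blocks, $d_j-d_k\le-n$. By the first estimate in (5), the polynomial $z^{-1}\Theta_{jk}\prod_i(z-a_i)$ is $O(1/z)$, so it vanishes.

Inside a diagonal block, $d_j-d_k\le\nu$. By the second estimate, $z^{-1}\Theta_{jk}=O(1/z)$, so this entry of the system has no polynomial part. ∎

**Proposition 4.** *Under the hypothesis of Theorem 1, some unimodular $g$ transforms (3) into a reduced system whose partition refines $m=m_1+\dots+m_s$.*

*Proof.* Choose a fundamental matrix $Y$ adapted to the flag. Let $Y_1$ consist of its first $m_1$ columns, and let $Y_0$ be an $m_1\times m_1$ submatrix of $Y_1$ with $\det Y_0\not\equiv0$.

Analytic continuation multiplies $Y_1$ and $Y_0$ on the right by the same matrices. So $Y_1Y_0^{-1}$ is single-valued. At each singular point the factors $t^L$ cancel, so it is meromorphic on the sphere, hence rational.

Clear denominators and apply Euclid's algorithm to the rows. This gives a unimodular $g$ such that the last $m-m_1$ rows of $gY_1$ vanish. Repeating with the lower right block, we make $gY$ block upper triangular with block sizes $m_1,\dots,m_s$. Now apply Lemma 3 to each diagonal block. ∎

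## 3. Two lemmas on dependence on $u$

Let $\mathcal G$ be the group of $m\times m$ matrices

$$
\Psi(z,u)=I+\sum_{p\ge1}\Psi_p(u)z^{-p}
$$

that are holomorphic near $(\infty,a)$ and satisfy $\Psi(z,a)=I$.

**Lemma 5.** *Let $\Psi\in\mathcal G$ and let $g(z)$ be unimodular. There is a matrix $G(z,u)$, polynomial in $z$ and holomorphic near $u=a$, such that*

$$
G(z,a)=g(z),\qquad G\Psi g^{-1}\in\mathcal G.
$$

*Its coefficients are rational functions of finitely many entries of the $\Psi_p$.*

*Proof.* For a matrix polynomial $F$ of degree at most $\deg g$, put

$$
T_u(F)=[F\Psi g^{-1}]_+\,g=F\Psi-[F\Psi g^{-1}]_-\,g.
$$

The first expression is a polynomial, and the second shows that its degree is at most $\deg g$. So $T_u$ is an endomorphism of a finite-dimensional space. Its matrix depends polynomially on finitely many entries of the $\Psi_p$.

Since $g^{-1}$ is a polynomial, $T_a$ is the identity. Thus $G=T_u^{-1}(g)$ is defined near $a$, and $[G\Psi g^{-1}]_+=I$. Cramer's rule gives the last assertion. ∎

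For a differential field $K$, let $\mathcal R(K)$ be the union of all finite-dimensional $K$-spaces of meromorphic functions that are stable under every $\partial_i$. Sums and products of such spaces are again such spaces. So $\mathcal R(K)$ is a $K$-algebra closed under the $\partial_i$.

**Lemma 6.**

*(a) Suppose a vector $x$ satisfies $\partial_ix=C_ix+f_i$ for all $i$, with $C_i$ over $K$ and $f_i$ over $\mathcal R(K)$. Then $x$ has entries in $\mathcal R(K)$.*

*(b) Every finite subset of $\mathcal R(K)$ lies in one Picard–Vessiot extension of $K$.*

*Proof.* (a) Take a stable space containing the entries of the $f_i$, and add the span of the entries of $x$. The result is stable.

(b) Let the entries of $y$ be a basis of a stable space containing the subset. Then $\partial_iy=C_iy$ with $C_i$ over $K$. Equality of mixed derivatives gives

$$
(\partial_jC_i-\partial_iC_j+[C_i,C_j])\,y=0.
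$$

The matrix vanishes because the entries of $y$ are linearly independent over $K$. ∎

## 4. Proof of Theorem 1

**Step 1: extend the gauge transformation and invert it.** Let $Y$ be a fundamental matrix of (3), and take $g$ from Proposition 4. Define $\Psi$ by

$$
\partial_i\Psi=-\frac{A_i}{z-u_i}\Psi,\qquad \Psi(z,a)=I.
$$

The coefficients are holomorphic in $1/z$ and vanish at $z=\infty$, so $\Psi\in\mathcal G$. By uniqueness, $\Phi=\Psi Y$ is the solution of (2) that equals $Y$ at $u=a$.

Apply Lemma 5 to $(\Psi,g)$ to get $G$, and put $\widehat\Psi=G\Psi g^{-1}$. Apply it again to $(\widehat\Psi,g^{-1})$ to get $H$. Then $HG\Psi=H\widehat\Psi g\in\mathcal G$. So the polynomial $HG$ lies in $\mathcal G$, which forces $HG=I$.

Thus $G^{-1}=H$ is polynomial in $z$, and its coefficients are rational in finitely many entries of the $\widehat\Psi_p$.

**Step 2: the transformed equations.** Put $B_i=G(u_i,u)A_iG(u_i,u)^{-1}$. The matrix $\widehat\Phi=G\Phi$ satisfies $d\widehat\Phi=\widehat\Omega\widehat\Phi$, where

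$$
\widehat\Omega=dG\,G^{-1}+G\Omega G^{-1}.
$$

This is $\sum_iB_i\,d\log(z-u_i)$ plus a form polynomial in $z$. Since $\widehat\Phi=\widehat\Psi\,gY$ and $gY$ does not depend on $u$, the coefficient of $du_i$ is $(\partial_i\widehat\Psi)\widehat\Psi^{-1}=O(1/z)$. It therefore has no polynomial part. Hence

$$
\widehat\Omega=\sum_iB_i\,d\log(z-u_i)+P\,dz,\qquad
\partial_i\widehat\Psi=-\frac{B_i}{z-u_i}\widehat\Psi, \tag{6}
$$

where $P(z)=\sum_qP_q(u)z^q$ is a polynomial.

The identity $\partial_i\partial_z\widehat\Phi=\partial_z\partial_i\widehat\Phi$ reads

$$
\sum_j\frac{\partial_iB_j}{z-u_j}+\partial_iP
=\frac1{z-u_i}\Big[\sum_j\frac{B_j}{z-u_j}+P,\;B_i\Big].
$$

Partial fractions give

$$
\begin{aligned}
\partial_iB_j&=\frac{[B_j,B_i]}{u_j-u_i}\qquad(j\ne i),\\
\partial_iB_i&=-\sum_{j\ne i}\frac{[B_i,B_j]}{u_i-u_j}+[P(u_i),B_i],\\
\partial_iP&=\Big[\frac{P(z)-P(u_i)}{z-u_i},\,B_i\Big].
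\end{aligned} \tag{7}
$$

**Step 3: the diagonal blocks.** At $u=a$ the tuple $(B_1,\dots,B_n,P)$ is reduced, for the partition in Proposition 4. The tuples that are reduced for this partition form a linear space, and the right sides of (7) map this space into itself. By uniqueness for ordinary differential equations along segments from $a$, the tuple stays reduced.

The diagonal blocks of $P$ vanish, so on each diagonal block (7) becomes (1). Let $A^{(\alpha)}$ be the direct sum of those diagonal blocks of $(B_1,\dots,B_n)$ that lie in the $\alpha$-th part of $m=m_1+\dots+m_s$. It solves $S_{(n,m_\alpha)}$. Let $K$ be the composite of the $K(A^{(\alpha)})$, and put $\mathcal R=\mathcal R(K)$.

**Step 4: everything else is linear.** We show that all blocks of the $B_j$ and $P_q$ have entries in $\mathcal R$, by induction on the distance from the diagonal. The diagonal blocks have entries in $K$.

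Fix block indices $\beta<\gamma$, and let $x$ list the entries of the $(\beta,\gamma)$ blocks of all the $B_j$ and $P_q$. The right sides of (7) are $\mathbb C(u)$-linear combinations of products $FF^*$, where $F$ and $F^*$ are two of these matrices. For such a product,

$$
(FF^*)_{\beta\gamma}=F_{\beta\beta}F^*_{\beta\gamma}+F_{\beta\gamma}F^*_{\gamma\gamma}
+\sum_{\beta<\mu<\gamma}F_{\beta\mu}F^*_{\mu\gamma}.
$$

The first two terms are linear in $x$ over $K$. The sum has entries in $\mathcal R$ by induction. By Lemma 6(a), $x$ has entries in $\mathcal R$.

Next, (6) gives

$$
\partial_i\widehat\Psi_{p+1}=u_i\,\partial_i\widehat\Psi_p-B_i\widehat\Psi_p,\qquad \widehat\Psi_0=I.
$$

By Lemma 6(a) and induction, every $\widehat\Psi_p$ has entries in $\mathcal R$.

By Lemma 6(b) and Step 1, one Picard–Vessiot extension of $K$ contains the entries of the $B_i$ and the coefficients of $H$. It therefore contains the entries of

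$$
A_i=H(u_i,u)\,B_i\,H(u_i,u)^{-1}.
$$

This proves Theorem 1. ∎

## 5. The polynomial term is necessary

Lemma 1.3 of [DM] asserts the following when $A_\infty$ is diagonalizable. If the monodromy has a $k$-dimensional invariant subspace, then a unimodular gauge transformation produces a *Fuchsian* system whose residues have a common $k$-dimensional invariant subspace. Here is a counterexample with $k=2$:

$$
(z^2-1)\,y'=\begin{pmatrix}z&1&0\\0&2z&-2\\0&2&-2z\end{pmatrix}y,
\qquad A_\infty=\operatorname{diag}(-1,-2,2). \tag{8}
$$

Put $w=\sqrt{z^2-1}$, $p=(3z^2-1)/2$ and $f=\int pw^{-3}\,dz=\frac32\log z+O(1)$. The solutions

$$
y_1=(w,0,0)^T,\qquad y_2=(wf,p,z)^T
$$

span a plane $W$ that is invariant under monodromy.

This is the only invariant plane. The monodromy at infinity acts on $W$ as a unipotent Jordan block. Every invariant plane meets $W$ nontrivially, so it contains $y_1$. The lower right $2\times2$ system has a nonzero nilpotent residue at $z=1$, so its monodromy has only one invariant line.

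Suppose a unimodular $g$ turns (8) into a Fuchsian system whose residues preserve a plane. We may take this plane to be $\langle e_1,e_2\rangle$. The solutions with values in it must form $gW$. So a $2\times2$ Fuchsian system has the fundamental matrix

$$
h\begin{pmatrix}w&wf\\0&1\end{pmatrix},
\qquad\text{where}\qquad
\begin{pmatrix}h\\0\end{pmatrix}=g\begin{pmatrix}1&0\\0&p\\0&z\end{pmatrix}.
$$

The last matrix has rank two for every $z$, so $h$ is unimodular. The fundamental matrix thus has determinant $\mathrm{const}\cdot w$, and its monodromy at infinity is unipotent. Hence the eigenvalues of the sum of the residues are integers with sum $1$.

The smaller eigenvalue $\lambda\le0$ gives a nonzero Frobenius solution $z^\lambda(v_0+v_1/z+\cdots)$, which is bounded and single-valued near infinity. But the only solutions single-valued there are the multiples of $w\,he_1$, which is unbounded. This is a contradiction.

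The Schlesinger deformation of (8) from $a=(-1,1)$ is

$$
A_i(u)=c^{-A_\infty}A_i(a)\,c^{A_\infty},\qquad c=(u_2-u_1)/2.
$$

Each member differs from (8) by a constant conjugation and an affine change of $z$, so the obstruction holds for every $u$. The $(3,1)$ entries of both residues vanish identically. This is the case left open by the nonvanishing argument in [DM, Section 3.1].

## Appendix. Erasing poles with scalar monodromy

The same method proves the second reduction result of [DM], their Theorem 1.5. This appendix is not needed for Theorem 1.

**Theorem 7.** *Suppose the monodromy of $A$ around $u_j$ is scalar for all $j\in J$, where $J\subset\{1,\dots,n\}$ has $l<n$ elements. Then there is a solution $A^\circ$ of $S_{(n-l,m)}$, in the variables $u_i$ with $i\notin J$, such that $K(A)$ lies in one Picard–Vessiot extension of $K=K(A^\circ)(u_j:j\in J)$.*

*Proof.* Throughout, $j$ ranges over $J$. Adding constant scalar matrices to the $A_j$ preserves (1) and $K(A)$. So we may assume that $Y$ is meromorphic at each $a_j$.

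*Reduction at $u=a$.* Let $h=\prod_j(z-a_j)$. Consider the rows $v\in\mathbb C[z,1/h]^m$ for which $vY$ is holomorphic at every $a_j$. They form a $\mathbb C[z]$-module lying between $h^c\mathbb C[z]^m$ and $h^{-c}\mathbb C[z]^m$ for some $c$. A basis of it forms a matrix $g\in GL_m(\mathbb C[z,1/h])$.

The matrix $gY$ is invertible at $a_j$. Otherwise a nontrivial constant combination of the basis rows would be divisible by $z-a_j$ in the module. So $gY$ is admissible for the remaining $n-l$ poles. By Lemma 3 we may assume that its system is reduced.

*Extension of $g$.* Substituting $z=u_j+t$ in $\Omega$, with $t$ fixed, gives an integrable system in $u$ that is holomorphic near $t=0$. Let $\Psi^j(t,u)$ be its solution with $\Psi^j(t,a)=I$. Then $\Psi^j(t,u)Y(a_j+t)$ solves (2).

Let $\mathbb A$ be the algebra of tuples of meromorphic matrix germs, one at $z=\infty$ and one at $t=0$ for each $j$. Let $\mathbb A_-$ consist of the tuples that are $O(1/z)$ at infinity and holomorphic at $t=0$. Let $\mathcal F_u$ be the algebra of rational matrices with poles only at $\infty$ and the $u_j$, embedded in $\mathbb A$ using $t=z-u_j$.

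Partial fractions give $\mathbb A=\mathcal F_u\oplus\mathbb A_-$. Since $g$ is a unit of $\mathcal F_a$, we also have $\mathbb A=\mathcal F_a\oplus\mathbb A_-g$.

Let $\delta\ge0$ bound the pole orders of $g$, and let a superscript $\delta$ restrict pole orders to at most $\delta$. With $\mathbf\Psi=(\Psi,(\Psi^j)_j)$, consider

$$
\mathcal F_u^\delta\longrightarrow\mathbb A^\delta/\mathbb A_-g,\qquad F\longmapsto F\mathbf\Psi.
$$

This is an isomorphism at $u=a$. In the partial fraction basis, its matrix is holomorphic near $a$, and is rational in $u$ and finitely many coefficients of $\mathbf\Psi$. Let $G$ be the preimage of $g$. Then $\widehat{\mathbf\Psi}=G\mathbf\Psi g^{-1}$ lies in $I+\mathbb A_-$ and equals $I$ at $u=a$.

The same construction for $(\widehat{\mathbf\Psi},g^{-1})$ gives $H$, and $HG\in\mathcal F_u\cap(I+\mathbb A_-)=\{I\}$.

*Conclusion.* Near $z=u_j$, the transformed system has the holomorphic invertible solution $\widehat\Psi^j(t,u)\,(gY)(a_j+t)$. So (6) and (7) hold with $B_j=0$. By (7), the $B_i$ do not depend on the $u_j$. As in Steps 3 and 4, their diagonal blocks form a solution $A^\circ$, and the $B_i$, $P_q$ and $\widehat\Psi_p$ have entries in $\mathcal R(K)$.

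Finally, $\partial_i\widehat\Psi^j=Q_i\widehat\Psi^j$, where $\sum_iQ_i\,du_i$ is $\widehat\Omega$ at $z=u_j+t$ with $t$ fixed. The Taylor coefficients of $Q_i$ in $t$ are block upper triangular over $\mathcal R(K)$, with diagonal blocks over $K$. Apply Lemma 6(a) to the Taylor coefficients of $\widehat\Psi^j$ in increasing order, taking the block rows of each from the bottom up. All have entries in $\mathcal R(K)$.

So one Picard–Vessiot extension contains the coefficients of $H$ and $\widehat\Omega$, and hence those of $\Omega=dH\,H^{-1}+H\widehat\Omega H^{-1}$. ∎

If $l=n-2$, the two matrices of $A^\circ$ have constant sum, so their equations are linear over $\mathbb C(u)$. This gives the last assertion of [DM, Theorem 1.5].
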